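\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\proba{\text{Proba}}
\def\diffd{\text{d}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}

\title{Genealogies of populations that evolve faster than the critical speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunet and Derrida found that weighting the histories of a population under
selection by $e^{-\beta X_\tau}$, where $X_\tau$ is the gain in fitness, produces a
family of coalescents between Kingman's and a star. Their formulas hold for
large $N$ and fixed $\beta>-1$ in the exponential model, and are predicted for
$\beta>-\gamma$ in models of Fisher-KPP type, where $\gamma$ is the decay rate of the
front. We determine the genealogy of Fisher-KPP models in the whole range
$\beta<-\gamma$, and also under a true conditioning on a speed above the critical
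one. The tree is a star whose height is an explicit multiple of $\ln N$. This
height has fluctuations of order $(\ln N)^{2/3}$ with Chernoff's distribution.
All the mergers of a sample occur within a number of generations of order
one, and we identify their limit law. For the exponential model we obtain an
exact representation at finite $N$, which gives the Brunet-Derrida ratios with
error bounds uniform in $\beta$.
\end{abstract}

\section{Introduction}

The family tree of a population keeps a record of the selection it has
undergone. Neutral populations are described by Kingman's coalescent. For
models in which only the fittest offspring survive, Brunet, Derrida, Mueller
and Munier \cite{BDMM} predicted the Bolthausen-Sznitman coalescent instead,
and this was proved in \cite{BBS} for branching Brownian motion with
absorption. Brunet and Derrida \cite{BD,BD2} then asked what becomes of the
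tree when the population happens to evolve at an unusual speed. Their answer
covers speeds close to the typical one. We show here that faster populations
have a genealogy of a different nature.

In these models an individual is a point on a fitness axis. Each child is
placed at the position of its parent plus a random shift $\epsilon$, and the $N$
rightmost children form the next generation. We consider two versions.
\begin{itemize}
\item In the \emph{exponential model}, the shifts of the children of an
individual form a Poisson process of density $e^{-\epsilon}$. The position of the
population is $X_t=\ln\sum_i e^{x_i(t)}$.
\item In the \emph{generic model}, each individual has $b\ge2$ children. Their
shifts are independent, with a bounded density supported in $[0,1]$. The
position $X_t$ is that of the rightmost individual. We start from one founder
at the origin and keep all the children until there are more than $N$.
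\end{itemize}
The generic model is of Fisher-KPP type. With
\begin{equation}
\kappa(r)=\ln\big[b\langle e^{r\epsilon}\rangle\big],
\end{equation}
the function $\kappa(r)/r$ decreases on $(0,\gamma)$ and increases on $(\gamma,\infty)$ for
some $\gamma>0$. Its minimum $v_c=\kappa'(\gamma)$ is the large $N$ limit of the typical
speed \cite{BG}. The case $b=2$ with uniform shifts, for which $\gamma\simeq5.262$,
is the one simulated in \cite{BD}.

Let $\tau_{i,j}$ be the age of the most recent common ancestor of individuals $i$
and $j$, and $T_k$ that of $k$ individuals sampled at random. As in \cite{BD}, we
weight the histories of length $\tau$ by $e^{-\beta X_\tau}$, observe the population
at a generation chosen uniformly in $\{1,\dots,\tau\}$, and let $\tau\to\infty$. The
resulting averages are written $\langle\cdot\rangle_\beta$. The main result of \cite{BD} is
that in the exponential model, for fixed $\beta>-1$, the ratios
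$\langle T_3\rangle_\beta/\langle T_2\rangle_\beta$ and $\langle T_4\rangle_\beta/\langle T_2\rangle_\beta$ tend to
\begin{equation}
R_3(\beta)=\frac{5+4\beta}{4+3\beta},\qquad
R_4(\beta)=\frac{100+204\beta+133\beta^2+27\beta^3}{72+142\beta+90\beta^2+18\beta^3}.
\label{ratios}
\end{equation}
The underlying Beta coalescent was also obtained by Huillet \cite{Huillet},
again for fixed $\beta$. A phenomenological argument in \cite{BD} predicts
\eqref{ratios} for the generic model, with $\beta/\gamma$ in place of $\beta$. It breaks
down at $\beta=-\gamma$, although the generic model makes sense for every real $\beta$.

Our first result replaces the limit \eqref{ratios} by bounds valid at finite $N$,
so that $\beta$ may depend on $N$ in any way.

\begin{theorem}\label{th:exp}
In the exponential model, for all $N\ge4$ and all $\beta>-1$,
\begin{equation}
0\le R_3(\beta)-\frac{\langle T_3\rangle_\beta}{\langle T_2\rangle_\beta}\le\frac1N,\qquad
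\left|\frac{\langle T_4\rangle_\beta}{\langle T_2\rangle_\beta}-R_4(\beta)\right|\le\frac{C}{\ln N},
\label{unif}
\end{equation}
with an absolute constant $C$. Moreover, uniformly for $-1<\beta\le N-1$,
\begin{equation}
\langle T_2\rangle_\beta=1+(1+\beta)\Big[\ln\frac{N}{2+\beta}+O(\ln\ln N)\Big].
\label{T2}
\end{equation}
\end{theorem}

Our main result concerns the generic model with $\lambda=-\beta>\gamma$. Put
$v=\kappa'(\lambda)>v_c$, and let $\theta$ be the unique solution of
$\kappa(\theta)=v\theta$ in $(0,\gamma)$. Put $u=\kappa'(\theta)<v_c$ and
\begin{equation}
n=\Big\lfloor\frac{\ln N}{\theta\,(v-u)}\Big\rfloor,\qquad
\alpha=\left[\frac{4\theta^2\,\kappa''(\lambda)\,\kappa''(\theta)^2}{(v-u)^4}\right]^{1/3}.
\label{nalpha}
\end{equation}
Let $\mathcal Z$ be the point where $B(x)-x^2$ is maximal, $B$ being a two-sided
standard Brownian motion. Its law is Chernoff's distribution \cite{Groeneboom}.

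\begin{theorem}\label{th:fast}
Fix $\lambda>\gamma$ and $k\ge2$. In the generic model, either weight the histories by
$e^{\lambda X_\tau}$ or condition them on $X_\tau\ge v\tau$. Sample $k$ individuals at a
uniformly chosen generation. As $\tau\to\infty$ and then $N\to\infty$,
\begin{equation}
\left(\frac{\tau_{1,2}-n}{n^{2/3}},\ (\tau_{i,j}-\tau_{1,2})_{i<j}\right)
\longrightarrow\Big(\alpha\mathcal Z,\ (D_{1,2}-D_{i,j})_{i<j}\Big)
\label{main}
\end{equation}
in distribution. The $D_{i,j}$ are finite random integers, independent of
$\mathcal Z$, which are defined in section~\ref{sec:limit}. For the weighted histories
one also has
\begin{equation}
\langle T_k\rangle_\beta\sim\frac{\ln N}{\theta\,(v-u)},\qquad\text{hence}\qquad
\frac{\langle T_k\rangle_\beta}{\langle T_2\rangle_\beta}\to1 .
\label{means}
\end{equation}
\end{theorem}

The double limit means that the $\limsup_{\tau\to\infty}$ of the error tends to $0$ as
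$N\to\infty$. As $\lambda$ runs over $(\gamma,\infty)$, the speed $v$ takes every value between
$v_c$ and the essential supremum of the shifts.

The ratios \eqref{ratios} equal $1$ at $\beta=-1$, and \eqref{means} shows that the
true ratios stay at $1$ for all $\beta/\gamma<-1$. The tree is however not a
$\Lambda$-coalescent. In those coalescents $\tau_{1,2}$ is exponential, whereas here
it is deterministic to leading order. The time scale is $\ln N$, to be compared
with the scale $\ln^3N$ predicted for $\beta>-\gamma$.

Several ingredients come from earlier work. Large deviations of a branching
walk are carried by a single fast line of descent, the spine
\cite{CR,Lyons}. Derrida and Shi \cite{DS} used this picture in presence of
selection to bound the large deviation function of the speed, and
lemma~\ref{lem:cost} is a crude discrete version of their bound. They did not
study genealogies. An optimization along a spine, with an exponent $2/3$, also
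governs the size of the extremal clusters of branching Brownian motion without
selection \cite{LMM,HLW,CFMMS}, where it leads to a different limit law. The
concentration of a measure near the maximum of a random walk is Golosov's
localization \cite{Golosov}. Star-shaped genealogies arise by another
mechanism, without bias, when the shifts have polynomial tails \cite{PRT}.

The paper is organized in the following way. Section~\ref{sec:bias} shows that
the bias can be replaced, over long windows of time, by the presence of a
spine. Section~\ref{sec:exp}, which is independent of the rest, proves
theorem~\ref{th:exp}. Section~\ref{sec:fast} proves theorem~\ref{th:fast}, using
two lemmas on walks without selection which are established in the appendices.
In the generic model, $c$ and $C$ denote positive constants which may depend on
the model and on $\lambda$, and may change from line to line.

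\section{How to handle the bias on the velocity}\label{sec:bias}

We view the generic model as a subset of the \emph{free tree}, the branching
random walk in which nobody is eliminated. Particles in this subset are called
\emph{living}. Set
\[
L=\lceil\log_bN\rceil,\qquad M(t)=\langle e^{\lambda X_t}\rangle,\qquad
P(t)=\proba(X_t\ge vt),\qquad J(x)=\sup_{r\ge0}[rx-\kappa(r)].
\]
We need two elementary properties, see \cite{BG}.

First, the shifts are non-negative. The number of living individuals at or above
a fixed level is therefore multiplied by at least $b$ at each generation, until
it reaches $N$. In particular the population always has diameter at most $L$.

Second, if one population dominates another rank by rank, giving the same
shifts to individuals of equal rank preserves the domination. Comparing a
population with its rightmost member gives
\begin{equation}
M(t+t')\ge M(t)M(t'),\qquad P(t+t')\ge P(t)P(t').
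\label{super}
\end{equation}
After $L$ generations, the descendants of a founder dominate $N$ individuals
placed at its position. Since $M(t'+L)\le e^{\lambda L}M(t')$, this gives
\begin{equation}
\big\langle e^{\lambda X_{t+t'}}\,\big|\,\text{history up to }t\big\rangle
\le e^{\lambda X_t}\,e^{\lambda L}M(t').
\label{sub}
\end{equation}

\subsection{The spine}

Under the spine measure $\Q$, the free tree has a distinguished line of descent
$w_0,w_1,\dots$, with positions $\xi_0,\xi_1,\dots$. One child of $w_t$, chosen
uniformly, continues the spine. The law of its shift is tilted by $e^{\lambda\epsilon}$,
so it has mean $v$ and variance $\sigma^2=\kappa''(\lambda)$. All other shifts keep their
original law. The $b-1$ other children of $w_t$ and their descendants form the
\emph{bush} of $w_t$. Relative to their roots, the bushes are independent,
identically distributed, and independent of $\xi$. For any function $F\ge0$ of the
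first $t$ generations and of a marked particle \cite{Lyons},
\begin{equation}
\Big\langle\sum_{w\text{ in generation }t}e^{\lambda x_w}F(\text{tree},w)\Big\rangle
=e^{\kappa(\lambda)t}\,\Q\big[F(\text{tree},w_t)\big].
\label{m21}
\end{equation}

\begin{lemma}\label{lem:cost}
There is $c>0$ such that, with $\varepsilon_N=N^{-c}$, for large $N$ and all $t$,
\[
M(t)\ge\frac{e^{[\kappa(\lambda)-\varepsilon_N]t}}{2N},\qquad
P(t)\ge c_N\,e^{-[J(v)+\varepsilon_N]t},
\]
where $c_N>0$ does not depend on $t$.
\end{lemma}

\begin{proof}
The spine can be eliminated at generation $t$ only if at least $N$ particles of
the free tree lie to its right. Given $\xi$, the mean number of such particles is
at most $\sum_{a=1}^te^{a\kappa(\gamma)-\gamma(\xi_t-\xi_{t-a})}$. Since
$\kappa(\gamma)=\gamma v_c<\gamma v$, one has $\Q[e^{p(\kappa(\gamma)-\gamma\xi_1)}]<1$ for some
$p\in(0,1)$. By Jensen's inequality and the subadditivity of $x^p$, the $p$-th
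moment of this number is bounded by a convergent geometric series. The
probability of elimination is thus at most $CN^{-p}$ per generation, and the
spine lives until $t_N=\lfloor N^{p/2}\rfloor$ with probability tending to $1$.

Apply \eqref{m21} to the living particles, of which there are at most $N$. This
gives $NM(t)\ge\frac12e^{\kappa(\lambda)t}$ for $t\le t_N$. Restricting to
$0\le\xi_{t_N}-vt_N\le\sqrt{t_N}$, and using the central limit theorem and
$J(v)=\lambda v-\kappa(\lambda)$, it also gives
$NP(t_N)\ge c\,e^{-J(v)t_N-\lambda\sqrt{t_N}}$. The lemma follows from
\eqref{super} and $P(1)>0$, with $\varepsilon_N=N^{-p/5}$.
\end{proof}

\subsection{An entropy bound}\label{sec:entropy}

Let $\PP$ be either of the two biased laws of theorem~\ref{th:fast}. Under $\PP$,
call spine the ancestral line of the rightmost living individual at generation
$\tau$. By \eqref{m21}, the density of $\PP$ with respect to $\Q$ is at most
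$e^{\kappa(\lambda)\tau}/M(\tau)$ for the weighted histories, and at most
$e^{-J(v)\tau}/P(\tau)$ for the conditioned ones. Let $\mathcal H(t)$ be the relative
entropy of $\PP$ with respect to $\Q$, for the tree and spine up to generation
$t$. It is non-decreasing, and lemma~\ref{lem:cost} gives
$\mathcal H(\tau)\le\varepsilon_N\tau+o(\tau)$.

Put $\ell=\lceil\ln^2N\rceil$. Let $\Q_t$ be the law which follows $\PP$ up to generation
$t-\ell$ and the dynamics of $\Q$ afterwards. By the chain rule, the entropy of
$\PP$ relative to $\Q_t$, up to generation $t$, is $\mathcal H(t)-\mathcal H(t-\ell)$. These
differences add up to at most $\ell\,\mathcal H(\tau)$. Pinsker's inequality and the
Cauchy-Schwarz inequality then give
\begin{equation}
\limsup_{\tau\to\infty}\frac1\tau\sum_{t=\ell}^{\tau}\|\PP-\Q_t\|_t
\le\sqrt{\ell\,\varepsilon_N/2}\ \xrightarrow[N\to\infty]{}\ 0,
\label{TV}
\end{equation}
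where $\|\cdot\|_t$ is the total variation distance up to generation $t$.

It is therefore enough to prove \eqref{main} for a population which has evolved
under $\Q$ during the last $\ell$ generations, uniformly in its configuration at
the start of this window. We may also assume that the spine is living at the
time of observation. Indeed this is certain under $\PP$, so by \eqref{TV} its
averaged probability under $\Q_t$ tends to $1$.

\subsection{The tail of the coalescence times}

Let $T(t)$ be the age of the most recent common ancestor of the whole
population at generation $t$.

\begin{lemma}\label{lem:tail}
For the weighted histories, $\PP(T(t)>a)\le N^Ce^{-ca}$ for large $N$ and all
$a\le t\le\tau$.
\end{lemma}

\begin{proof}
If $T(t)>a$, two distinct individuals of generation $t-a$ have living
descendants at generation $t$. Let $x$ and $x'$ be the positions of their rightmost
descendants in the free tree at generation $t$. The bound on the diameter gives
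$X_t\le L+(x+x')/2$.

Put $q=\max(\gamma,\lambda/2)$. For a given pair of individuals, $x$ and $x'$ are
independent given generation $t-a$. By Jensen's inequality, the conditional mean
of $e^{\lambda(x-X_{t-a})/2}$ is at most $e^{a\lambda\kappa(q)/(2q)}$. Summing over the
pairs and using \eqref{sub},
\[
\big\langle e^{\lambda X_\tau};\,T(t)>a\big\rangle\le
N^2e^{2\lambda L}\,M(t-a)\,e^{a\lambda\kappa(q)/q}\,M(\tau-t).
\]
Divide by $M(\tau)\ge M(t-a)M(a)M(\tau-t)$ and apply lemma~\ref{lem:cost} to $M(a)$.
This concludes the proof, because $\gamma\le q<\lambda$ implies
$\lambda\kappa(q)/q<\kappa(\lambda)$.
\end{proof}

Since $n$ is of order $\ln N$, the variables $T_k/n$ are uniformly integrable. So
\eqref{means} follows from \eqref{main}.

\section{Exponential model at finite $N$}\label{sec:exp}

We start from the description given in \cite{BDMM,BD}. Each generation comes
with new independent variables $Y_1,\dots,Y_N$ of density $y^{-2}$ on $(1,\infty)$.
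With $\Sigma=\sum_iY_i$, the increment of $X_t$ is $\ln\Sigma$ plus an independent term.
Each individual of the next generation chooses parent $i$ with probability
$W_i=Y_i/\Sigma$, independently of the others and of its own position. The bias
therefore keeps the generations independent and weights each of them by
$\Sigma^{-\beta}$. Define
\[
q_p=\Big\langle\sum_iW_i^p\Big\rangle_\beta,\qquad
q_{2,2}=\Big\langle\sum_{i\ne j}W_i^2W_j^2\Big\rangle_\beta .
\]

Put $s=1+\beta>0$ and $\Theta=1+Y_2+\dots+Y_N\ge N$. Replace $Y_1$ by the variable
$x_0=1-\Theta/\Sigma$, so that $W_1=x_0+(1-x_0)/\Theta$. For any $f\ge0$,
\begin{equation}
\int_1^\infty\frac{\diffd Y_1}{Y_1^2}\,\Sigma^{-\beta}\,W_1^2f(W_1)
=\Theta^{-s}\int_0^1\diffd x_0\,(1-x_0)^{s-1}f\Big(x_0+\frac{1-x_0}\Theta\Big).
\label{change}
\end{equation}
Let $\tilde E$ denote the expectation under which $x_0$ has density
$s(1-x_0)^{s-1}$ and, independently, the law of $(Y_2,\dots,Y_N)$ is weighted by
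$\Theta^{-s}$. Then \eqref{change} gives the exact formula
\begin{equation}
\frac{q_p}{q_2}=\tilde E\big[x^{p-2}\big]\quad(p\ge1),\qquad
x=x_0+\frac{1-x_0}{\Theta}.
\label{exact}
\end{equation}
As $0\le x-x_0\le1/N$, it follows that for $p\ge2$
\begin{equation}
0\le\frac{q_p}{q_2}-\frac{(p-2)!\,\Gamma(\beta+2)}{\Gamma(\beta+p)}\le\frac{p-2}N .
\label{qp}
\end{equation}

\subsection{Trees}

We first bound the double mergers. Since $W_j\le Y_j/\Theta$ for $j\ge2$, the same
change of variable gives $q_{2,2}/q_2\le\tilde E\sum_{j\ge2}(Y_j/\Theta)^2$. Now use
\eqref{change} to integrate over $Y_2$, with $\Theta$ in the role of $\Sigma$ and $s+1$ in
the role of $s$. The new variable $x_0$ is stochastically smaller than a uniform
variable, and $Y_2/\Theta\le x_0+1/N$. Comparing $f(x)=1/x$ with $f(x)=1$ yields
\[
\tilde E\big[Y_2/\Theta\big]\ge\tilde E\big[(Y_2/\Theta)^2\big]\int_0^1\frac{\diffd x}{x+1/N}.
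\]
Since $\sum_{j\ge2}Y_j/\Theta\le1$, we obtain $q_{2,2}/q_2\le1/\ln N$.

Write $a_p=q_p/q_2$ and $a_{2,2}=q_{2,2}/q_2$. Conditioning on the first
generation in the past gives $\langle T_2\rangle_\beta=1/q_2$ and
\begin{align*}
\frac{\langle T_3\rangle_\beta}{\langle T_2\rangle_\beta}&=\frac{4-3a_3}{3-2a_3},\\
\frac{\langle T_4\rangle_\beta}{\langle T_2\rangle_\beta}&=
\frac{1+4(a_3-a_4)+3a_{2,2}+6(1-2a_3+a_4-a_{2,2})\langle T_3\rangle_\beta/\langle T_2\rangle_\beta}
{6-8a_3+3a_4-3a_{2,2}} .
\end{align*}
At $a_3=1/(2+\beta)$, $a_4=2/[(2+\beta)(3+\beta)]$, $a_{2,2}=0$, these expressions equal
$R_3$ and $R_4$. Each denominator is the probability of some merger in the sample
divided by $q_2$. It is thus at least $1$, and so is its limit. The derivative of
the first expression with respect to $a_3$ lies in $[-1,0]$. The bounds
\eqref{unif} now follow from \eqref{qp} and $a_{2,2}\le1/\ln N$.

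\subsection{The time scale}

Taking $p=1$ in \eqref{exact} gives
\[
\langle T_2\rangle_\beta=\tilde E[1/x]
=1+s\,\tilde E\Big[(1-1/\Theta)^{-s}\int_{1/\Theta}^1(1-x)^s\frac{\diffd x}x\Big].
\]
For $s\le N\le\Theta$, the integral is $\ln[\Theta/(1+s)]+O(1)$ and its prefactor is
$1+O(s/\Theta)$. Their product is $\ln[\Theta/(1+s)]+O(1)$.

The weight $\Theta^{-s}$ is decreasing, so $\ln N\le\tilde E\ln\Theta\le\langle\ln\Theta\rangle$. With
$p=1-1/\ln N$, subadditivity gives $\langle\Theta^p\rangle\le N\ln N$. Jensen's inequality
then gives $\langle\ln\Theta\rangle\le\ln N+O(\ln\ln N)$. This proves \eqref{T2} and
theorem~\ref{th:exp}.

\section{Generic model at high speed}\label{sec:fast}

The mechanism is as follows. The spine moves at speed $v$ and leaves bushes
behind. Young bushes are still small, and old ones have fallen too far back.
The population comes from bushes of age close to $n$, whose relevant particles
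have travelled at speed $u$. Among these bushes, the fluctuations of the spine
favor a few neighboring ones.

\subsection{The limiting tree}\label{sec:limit}

For a particle $w$ off the spine, define
\[
\mathcal W_w=\lim_{g\to\infty}\sum_{w'}e^{\theta(x_{w'}-x_w)-g\kappa(\theta)},
\]
the sum running over its free descendants $g$ generations later. As $\theta<\gamma$,
we can fix $p\in(1,2]$ with $\kappa(p\theta)<p\kappa(\theta)$. This martingale then
converges in $L^p$ \cite{Biggins}. Its limit has mean $1$ and is almost surely
positive, since the probability that it vanishes is equal to its own $b$-th power.

Let $(H_j)_{j\ge0}$ and $(H_{-j})_{j\ge0}$ be independent walks from $0$, conditioned
to stay negative forever \cite{BertoinDoney}. Before conditioning, their steps
are distributed as $\xi_1-v$ and $v-\xi_1$ respectively. Build a two-sided spine
whose vertex of generation $j\in\mathbb Z$ is at position $vj+H_j$, and attach an
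independent bush to each vertex. To a particle $w$ off the spine, in generation
$g_w$, give the mass
\begin{equation}
\nu_w=e^{\theta x_w-g_w\kappa(\theta)}\,\mathcal W_w .
\label{nu}
\end{equation}
The mass of a particle is the sum of the masses of its children. So $\nu$ is a
measure on the infinite lines of descent which leave the spine.

Bush $j$ has mass $e^{\theta H_j}U_j$, where the $U_j$ are positive, independent and
identically distributed, with mean $(b-1)/b$. The total mass is finite because
$\sum_je^{\theta H_j}<\infty$ (appendix~\ref{app:spine}). There are no atoms, because
the mean of $\sum\nu_w^p$ over generation $g$ of a given bush decays exponentially
with $g$.

Draw $k$ lines independently from the normalized measure $\nu$. We define
$D_{i,j}$ as the generation of the last vertex common to lines $i$ and $j$.

\subsection{The dominant bushes}

We work in the setting of section~\ref{sec:entropy}, with the observation at
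time $0$. At time $-\ell$ there are $N$ living individuals, all within distance $L$
of the spine. Put
\[
\xi_0=0,\qquad \xi_{-a}=-va+S_a,\qquad d=v-u .
\]
Then $S$ is a centered random walk with bounded steps of variance $\sigma^2$. We call
bush $a$ the bush of $w_{-a}$, for $1\le a\le\ell$.

Let $\Phi(a,x)$ be the mean number of particles at or above $x$ in generation $a$
of a free tree started at the origin. One always has
$\Phi(a,x)\le e^{-aJ(x/a)}$. By Petrov's theorem \cite{Petrov}, uniformly for $x/a$
in a neighborhood of $u$,
\begin{equation}
\Phi(a,x)=\frac{1+o(1)}{r\sqrt{2\pi\kappa''(r)a}}\,e^{-aJ(x/a)},\qquad
\kappa'(r)=\frac xa .
\label{petrov}
\end{equation}
In particular, if $a\to\infty$ and $x/a\to u$, then uniformly for bounded $j$ and $y$
\begin{equation}
\frac{\Phi(a-j,x+y)}{\Phi(a,x)}\to e^{-\theta y-j\kappa(\theta)} .
\label{ratio}
\end{equation}
Note that $J(u)=-\theta d>-\ln b$.

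Let $A$ be the age in $\{1,\dots,\ell\}$ which maximizes
\begin{equation}
V(a)=S_a-c_0\frac{(a-n)^2}{n},\qquad c_0=\frac{d^2}{2\theta\kappa''(\theta)} .
\label{V}
\end{equation}
Define the level $y_*$ by $\Phi(A,y_*-\xi_{-A})=N$. This is possible when $b^A>N$,
which has probability tending to $1$ by the next lemma. Set
\[
e_a(z)=\frac{\Phi(a,y_*+z-\xi_{-a})}N,\qquad
e_{\rm old}(z)=\Phi(\ell,y_*+z-L-\xi_{-\ell}).
\]
Given the spine, $Ne_a(z)$ bounds the mean number of particles of bush $a$ above
$y_*+z$ at time $0$. Likewise $Ne_{\rm old}(z)$ bounds the contribution of the
$N-1$ other individuals living at time $-\ell$. None of these definitions depends
on the positions of those individuals.

\begin{lemma}\label{lem:spine}
As $N\to\infty$ under $\Q$, the following hold.
\begin{itemize}
\item[(i)] The pair $\big((A-n)/n^{2/3},\,(S_{A-j}-S_A)_{j}\big)$ converges to
$(\alpha\mathcal Z,H)$ in finite-dimensional distributions, with $\mathcal Z$ and $H$
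independent. Also $(y_*-\xi_{-A})/A\to u$ in probability.
\item[(ii)] For fixed $z$ and $\eta>0$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}
\Q\Big(e_{\rm old}(z)+\sum_{|a-A|>K}e_a(z)>\eta\Big)=0 .
\]
\end{itemize}
\end{lemma}

By \eqref{ratio}, each $e_{A-j}(z)$ remains bounded for fixed $j$. Hence
$\mathcal E=e_{\rm old}(0)+\sum_ae_a(0)$ is tight.

The second lemma describes a single free tree. Fix $u'$ with $u<u'<v_c$.

\begin{lemma}\label{lem:count}
Consider a free tree started at the origin, with martingale limit $\mathcal W$. Let
$a\to\infty$ with $x/a\to u$, and fix $z_*>0$.
\begin{itemize}
\item[(i)] For $\mathbf z=(z_0,\dots,z_K)$, let $Z(\mathbf z)$ be the number of particles
of generation $a$ whose ancestor $i$ generations earlier is at or above $x+z_i$,
for every $0\le i\le K$. There is a deterministic function $\psi_K$, with
$\psi_0(z)=e^{-\theta z}$, such that
\[
\sup_{\mathbf z:\,z_0\ge-z_*}\Big|\frac{Z(\mathbf z)}{\Phi(a,x)}-\mathcal W\,\psi_K(\mathbf z)\Big|\to0
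\quad\text{in probability.}
\]
\item[(ii)] Let $Z'_K$ be the number of particles of generation $a$ at or above
$x-z_*$ whose ancestor $i$ generations earlier is below $x-u'i$, for some
$K<i\le a$. Then $\limsup\langle Z'_K\rangle/\Phi(a,x)\le Ce^{-cK}$, where $C$ may depend on
$z_*$.
\end{itemize}
\end{lemma}

Given the spine, the bushes are independent, and each is part of a free tree.
By lemma~\ref{lem:spine}(i), lemma~\ref{lem:count} therefore applies to the bushes
at bounded distance from $A$, with $x$ corresponding to the level $y_*$.

\subsection{The effect of selection}

Selection also acts on the ancestors of the particles we count, so the living
population need not consist of the $N$ rightmost free particles. We show that it
removes the same proportion from every family.

Let $y_i$ be the position of the leftmost living individual at time $-i$. When the
spine is living, a particle of bush $a$ is living at time $0$ exactly when its
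ancestor at time $-i$ is at or above $y_i$ for all $0\le i<a$. Fix $\eta>0$. We call
an event \emph{likely} if, for large $N$, the probability that the spine is living
and the event fails is at most a fixed multiple of $\eta$.

\medskip\noindent\emph{Step 1: the earlier thresholds are low.}
Splitting a trajectory at time $-i$ gives
\[
\Phi(a-i,x-u'i)\,\Phi(i,u'i)\le\Phi(a,x).
\]
Consider the free descendants of the population at time $-\ell$. Given the spine,
the mean number of them which are off the spine and at or above $y_*-u'i$ at time
$-i$ is therefore at most $N\mathcal E/\Phi(i,u'i)$. Since $J(u')<0$, Cram\'er's theorem
gives $\Phi(i,u'i)\ge ce^{ci}$. If $y_i>y_*-u'i$, there are at least $N-1$ such
particles. Markov's inequality gives
\begin{equation}
\Q\big(y_i>y_*-u'i\text{ for some }K<i<\ell\ \big|\ \xi\big)\le C\mathcal Ee^{-cK}.
\label{thresholds}
\end{equation}

\medskip\noindent\emph{Step 2: the last threshold is not much below $y_*$.}
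By lemma~\ref{lem:count}(i) and \eqref{ratio}, bush $A$ has $N[e^{\theta z}U+o(1)]$
particles at or above $y_*-z$ at time $0$, where $U$ has the law of $U_0>0$. For a
large fixed $z$, this number is likely to exceed $2N$.

By lemma~\ref{lem:count}(ii) and \eqref{thresholds}, we can then choose $K_0$ so that
it is likely that at least $N$ of these particles have a living ancestor at time
$-K_0-1$. There are at least $Nb^{-K_0-1}$ such ancestors, and they are all at or
above $y_*-z-K_0-1$. By the first property of section~\ref{sec:bias}, all $N$
individuals living at time $0$ are at or above this level. Thus, for the constant
$z_*=z+K_0+1$, it is likely that
\begin{equation}
y_0\ge y_*-z_* .
\label{y0}
\end{equation}

\medskip\noindent\emph{Step 3: how the population is shared.}
By \eqref{y0}, lemma~\ref{lem:spine}(ii) and Markov's inequality, for $K_1$ large it
is likely that at most $\eta N$ living individuals lie outside the bushes with
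$|a-A|\le K_1$. Fix $g>K_1$, and let $\mathcal G$ be the set of particles of these
bushes at time $-A+g$. Its cardinality does not depend on $N$. Define $\nu_w$ for
$w\in\mathcal G$ by \eqref{nu}, measuring positions and generations from $w_{-A}$.

Next choose $K$ so large that two events are likely. The first is that
$y_i\le y_*-u'i$ for all $K<i<\ell$. The second is that the variables $Z'_K$ of these
bushes add up to at most $\eta N$. Then all but $\eta N$ of the particles of these
bushes which pass the thresholds $y_0,\dots,y_K$ are living.

The convergence in lemma~\ref{lem:count}(i) is uniform, so we may use it at the
random point $z_i=y_i-y_*$. Together with \eqref{ratio}, it shows that the number
of descendants of $w\in\mathcal G$ which pass $y_0,\dots,y_K$ is
\[
N\big[\nu_w\,\psi+o(1)\big],\qquad \psi=\psi_K(y_0-y_*,\dots,y_K-y_*).
\]
The factor $\psi$ is random, but it is the same for all $w$. Let $f_w$ be the
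fraction of the living population which descends from $w$. We have shown that
$\sum_{\mathcal G}|f_w-\nu_w\psi|\le\eta+o(1)$ and $1-\eta\le\sum_{\mathcal G}f_w\le1$. With
$\nu(\mathcal G)=\sum_{\mathcal G}\nu_w$, this gives $|\psi\,\nu(\mathcal G)-1|\le2\eta+o(1)$. It is
therefore likely that
\begin{equation}
\sum_{w\in\mathcal G}\Big|f_w-\frac{\nu_w}{\nu(\mathcal G)}\Big|\le4\eta .
\label{share}
\end{equation}

\medskip\noindent\emph{Step 4: the sample.}
By \eqref{share}, up to an error $O(k\eta)$ in total variation, the ancestors of the
$k$ sampled individuals at time $-A+g$ are independent draws from
$\nu_w/\nu(\mathcal G)$. When they are distinct, $\tau_{i,j}$ equals $A$ minus the
generation of their last common vertex, counted from $w_{-A}$.

Seen from $w_{-A}$, the spine has positions $vj+S_{A-j}-S_A$. By
lemma~\ref{lem:spine}(i), the genealogy of $\mathcal G$ and the masses $\nu_w$ converge
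in law to those of section~\ref{sec:limit}. They do so jointly with $(A-n)/n^{2/3}$,
whose limit $\alpha\mathcal Z$ is independent of them. The limiting measure is finite and
has no atoms. We can therefore take $K_1$, and then $g$, so large that $k$ lines
drawn from it lie in the retained bushes and are distinct at generation $g$ with
probability at least $1-\eta$. As $\eta$ is arbitrary, \eqref{main} follows. With
\eqref{TV} and lemma~\ref{lem:tail}, this proves theorem~\ref{th:fast}.

\section{Conclusion}

For Fisher-KPP populations pushed above their critical speed, the genealogy has
three scales. Its height is $\ln N/[\theta(v-u)]$, this height fluctuates by
$(\ln N)^{2/3}$ according to a universal law, and the mergers are spread over a
number of generations of order one. The weighted and the conditioned histories
give the same limit law \eqref{main}. In the exponential model, the ratios
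\eqref{ratios} hold uniformly over all admissible biases.

Our proof says nothing about the generic model for $\beta\ge-\gamma$. As $\lambda$
decreases to $\gamma$, an expansion of $\kappa$ shows that $\theta(v-u)$ vanishes like
$\sqrt{\lambda-\gamma}$, so the coefficient of $\ln N$ in \eqref{means} diverges. It
would be interesting to describe the crossover to the predicted scale $\ln^3N$,
and the genealogy at fixed speeds below $v_c$.

\appendix

\section{The spine near its dominant point}\label{app:spine}

This appendix proves lemma~\ref{lem:spine}. The walk $S$ is centered, with bounded
steps of bounded density. We use the following known facts, for $S$ and for $-S$.
\begin{itemize}
\item[(a)] For $j\ge1$ and $x\ge0$, see \cite[appendix A]{Shi},
\begin{gather*}
\Q(S_1,\dots,S_j<0)\ge c\,j^{-1/2},\qquad
\Q(S_1,\dots,S_j<x)\le C(1+x)j^{-1/2},\\
\Q(S_1,\dots,S_j<0,\ S_j\ge-x)\le C(1+x)^2j^{-3/2}.
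\end{gather*}
\item[(b)] Condition the walk to stay negative for $m\to\infty$ steps. Its first $K$
steps converge to those of the walk conditioned to stay negative forever. From
any fixed starting point, its rescaled path converges to a Brownian meander
\cite{BertoinDoney,AGKV}. By the Markov property at time $K$, the two limits are
independent.
\item[(c)] The faces of the concave majorant of $(S_j)_{0\le j\le m}$ have lengths
distributed as the cycles of a uniform permutation. Given the lengths, a face of
length $j$ has an increment distributed as $S_j$ \cite{APRU}. So the mean number of
faces with slope in $[-\delta,\delta]$ is $\sum_{j\le m}j^{-1}\Q(|S_j|\le\delta j)$. This is
at most $C\delta\sqrt m$, since the density of $S_j$ is at most $C/\sqrt j$ by the
local limit theorem.
\end{itemize}

Let $I$ be a deterministic interval of $m$ steps, and $A_I$ the point where $S$ is
maximal on $I$. Given $A_I$, the two pieces of the walk seen from $A_I$ are
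independent walks conditioned to stay negative. By the arcsine law, both lengths
tend to infinity with $m$ in probability. By (b), $(S_{A_I-j}-S_{A_I})_j$ converges
to $H$, and is asymptotically independent of the rescaled path.

On a piece of length $m'$, (a) and the Markov property bound the mean of
$e^{\theta(S_a-S_{A_I})/2}$, at distance $j$ from $A_I$, by
$C\sqrt{m'}\,j^{-3/2}(m'-j+1)^{-1/2}$. Summing over $j$,
\begin{equation}
\Q\Big[\sum_{a\in I,\ |a-A_I|>K}e^{\theta(S_a-S_{A_I})/2}\Big]\le\frac C{\sqrt K}.
\label{golosov}
\end{equation}
Fatou's lemma then shows that $\sum_je^{\theta H_j}<\infty$ almost surely.

\medskip\noindent\emph{The position of $A$.}
Put $\Delta(a)=\min\big(|a-n|,(a-n)^2/n\big)$. Fix a small constant $c_1<c_0$. For
$R\ge1$, let $\mathcal R$ be the event that
\[
|S_a-S_n|\le
\begin{cases}
R^2n^{1/3}&\text{for }|a-n|\le Rn^{2/3},\\
c_1\Delta(a)&\text{for }|a-n|>Rn^{2/3}.
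\end{cases}
\]
Kolmogorov's maximal inequality, applied on dyadic ranges of $|a-n|$, bounds the
probability that $\mathcal R$ fails by $CR^{-3}+o(1)$. On $\mathcal R$ one has
$V(a)<V(n)$ for $|a-n|>Rn^{2/3}$, so $|A-n|\le Rn^{2/3}$.

By Donsker's theorem, $n^{-1/3}[V(n+xn^{2/3})-S_n]$ converges locally uniformly to
$\sigma B(x)-c_0x^2$. The limit has a unique maximizer, which has a density
\cite{Groeneboom}. By Brownian scaling, this maximizer is distributed as
$(\sigma/c_0)^{2/3}\mathcal Z=\alpha\mathcal Z$. So $(A-n)/n^{2/3}$ converges to it, jointly with
the rescaled walk.

\medskip\noindent\emph{The walk seen from $A$.}
Cut the range $|a-n|\le Rn^{2/3}$ into $2R/\varepsilon$ intervals of
$m\simeq\varepsilon n^{2/3}$ steps. Put $\delta_n=4c_0(R+1)n^{-1/3}$. The slope of the
parabola in \eqref{V} is at most $\delta_n/2$ for $|a-n|\le(R+1)n^{2/3}$. Call an
interval $I$ \emph{regular} if $S_a-S_{A_I}\le-\delta_n|a-A_I|$ for all $a\in I$. If
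$A$ lies in a regular interval $I$, then
\begin{equation}
A=A_I\qquad\text{and}\qquad V(a)-V(A)\le\tfrac12(S_a-S_A)\quad\text{for }a\in I.
\label{regular}
\end{equation}
An irregular interval has a face of slope in $[-\delta_n,\delta_n]$ next to $A_I$. By
(c), a given interval is irregular with probability at most $C_R\sqrt\varepsilon$. Here
and below, $C_R$ may depend on $R$ but not on $\varepsilon$.

We need such a bound for the interval which contains $A$. Let $\Omega$ be the
oscillation of $S$ on $I$. If $A\in I$, then on each side of $I$, and for all
$j\le n^{2/3}$, the increment of $S$ over the $j$ steps leading away from $I$ is at
most $\Omega+\delta_n(m+j)$. Given the steps in $I$, these two events are independent.
A Brownian motion with bounded drift stays below $x$ for a unit time with
probability $O(x)$. By Donsker's theorem, each event therefore has conditional
probability at most $C_R(\Omega+\delta_nm)n^{-1/3}+o(1)$. Using $\Q[\Omega^4]\le Cm^2$ and
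the Cauchy-Schwarz inequality,
\[
\Q(A\in I,\ I\text{ irregular})\le C_R\,\varepsilon\cdot\varepsilon^{1/4}+o(1).
\]
Summing over the intervals, \eqref{regular} holds outside an event of probability
$CR^{-3}+C_R\varepsilon^{1/4}+o(1)$.

For fixed $R$ and $\varepsilon$ there are finitely many intervals. In the limit, the
event $A\in I$ and the variable $(A-n)/n^{2/3}$ are functions of the rescaled walk,
and are thus independent of the walk seen from $A_I$. Summing over $I$, and letting
$\varepsilon\to0$ and then $R\to\infty$, proves the joint convergence in (i).

\medskip\noindent\emph{The level $y_*$.}
Put $\rho(q)=J(u+q)-J(u)-\theta q$. This function is convex, and
$\rho(q)=q^2/[2\kappa''(\theta)]+O(q^3)$ near $0$. Hence $\rho(q)\ge c\min(q^2,|q|)$ for
all $q$. For any level $y$, the relation $J(u)=-\theta d$ gives
\begin{equation}
-aJ\Big(\frac{y-\xi_{-a}}a\Big)=\theta(S_a-y)-a\rho\Big(\frac{h_a}a\Big),\qquad
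h_a=y+da-S_a .
\label{exponent}
\end{equation}
From now on we work on $\mathcal R$. Take $y=-dn+S_n+\zeta$ with $\zeta=O(n^{1/3})$. Then
\eqref{petrov} and \eqref{exponent} give, for large $n$,
\[
\big|\ln\Phi(A,y-\xi_{-A})-\ln N+\theta\zeta\big|\le C_Rn^{1/3}.
\]
Since $\Phi$ is monotone, $y_*=-dn+S_n+O(n^{1/3})$. This completes the proof of (i).

\medskip\noindent\emph{The other bushes.}
For $y=y_*+z$ we now have $h_a=d(a-n)-(S_a-S_n)+O(n^{1/3})$.

If $|a-n|\le Rn^{2/3}$, then $a\rho(h_a/a)=\theta c_0(a-n)^2/n+O(1)$. By
\eqref{petrov} and \eqref{exponent},
\[
e_a(z)\le C_R\,e^{\theta[V(a)-V(A)]},
\]
where $C_R$ also depends on $z$. In the interval $I$ containing $A$, the sum over
$|a-A|>K$ is controlled by \eqref{regular} and \eqref{golosov}, the number of
intervals being fixed. The limiting maximizer is unique and is almost surely not
an endpoint of an interval. So, with probability close to $1$ when $c_2$ is small,
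$V(a)\le V(A)-c_2n^{1/3}$ in all the other intervals. Their total contribution is
$o(1)$.

If $|a-n|>Rn^{2/3}$, then $|h_a|\ge d|a-n|/2$, provided that $c_1\le d/4$. Hence
$a\rho(h_a/a)\ge c\Delta(a)$, with $c$ independent of $c_1$ and $R$. Take $c_1$ small
enough. The bound $\Phi(a,x)\le e^{-aJ(x/a)}$ and the inequality $V(A)\ge S_n$ then give
\[
\ln e_a(z)\le-\tfrac12c\,\Delta(a)+O(\ln n).
\]
Here $\Delta(a)\ge n^{1/3}$, and there are at most $\ell=O(n^2)$ terms, so their sum is
$o(1)$. Finally, $L$ and $\ln N$ are $O(n)$. The same estimate at $a=\ell$ gives
$\ln e_{\rm old}(z)\le O(n)-c\ell$. This proves (ii).

\section{Counting particles in a free tree}\label{app:count}

This appendix proves lemma~\ref{lem:count}. Part (i) is a variant, for
trajectories, of the local limit theorem of \cite{Biggins}.

Let $r\to\theta$ be defined by $\kappa'(r)=x/a$, and tilt the shifts by $e^{r\epsilon}$. By
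the Berry-Esseen theorem, a sum of $j$ tilted shifts falls in any given unit
interval with probability at most $C(j+1)^{-1/2}$. Hence, for all $j$ and $y$,
\begin{equation}
\Phi(j,y)\le\frac{C\,e^{j\kappa(r)-ry}}{\sqrt{j+1}},\qquad\text{while}\qquad
\Phi(a,x)\ge\frac{c\,e^{a\kappa(r)-rx}}{\sqrt a}
\label{local}
\end{equation}
by \eqref{petrov}.

\medskip\noindent\emph{Proof of (i).}
Fix $\mathbf z$. Let $\Sigma_i$ be the sum of the last $i$ shifts along a line of descent,
with $\Sigma_0=0$. The constraints say that the ancestor in generation $a-K$ is at or
above $x+\max_i(z_i+\Sigma_i)-\Sigma_K$. Let $\mathcal F_g$ be the history up to a fixed
generation $g$. By \eqref{ratio},
\[
\frac{\langle Z(\mathbf z)\mid\mathcal F_g\rangle}{\Phi(a,x)}\to
\psi_K(\mathbf z)\sum_{w\text{ in generation }g}e^{\theta x_w-g\kappa(\theta)},
\]
where
\[
\psi_K(\mathbf z)=b^Ke^{-K\kappa(\theta)}
\Big\langle e^{\theta\Sigma_K-\theta\max_i(z_i+\Sigma_i)}\Big\rangle .
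\]
The sum over $w$ tends to $\mathcal W$ as $g\to\infty$.

To bound $Z(\mathbf z)-\langle Z(\mathbf z)\mid\mathcal F_g\rangle$, reveal the shifts of the children
of one particle at a time, generation by generation. For a particle $w$ in
generation $j<a$, the corresponding martingale increment is at most
$b\,\Phi(a-j-1,x+z_0-x_w-1)$ in absolute value. By \eqref{local} and the inequality
$a/(a-j)\le j+1$, this is at most
\[
C\sqrt{j+1}\;e^{rx_w-j\kappa(r)}\,\Phi(a,x).
\]
The von Bahr-Esseen inequality \cite{vBE} bounds the $p$-th absolute moment of a
sum of martingale increments by twice the sum of their $p$-th absolute moments,
for $1\le p\le2$. With $p$ as in section~\ref{sec:limit}, it gives
\[
\left\langle\left|\frac{Z(\mathbf z)-\langle Z(\mathbf z)\mid\mathcal F_g\rangle}{\Phi(a,x)}\right|^p\right\rangle
\le C\sum_{j\ge g}(j+1)\,e^{j[\kappa(pr)-p\kappa(r)]} .
\]
The right-hand side tends to $0$ as $g\to\infty$, uniformly for $r$ near $\theta$. This
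proves the convergence for each $\mathbf z$, including when some of $z_1,\dots,z_K$
equal $-\infty$.

Both $Z$ and $\psi_K$ are non-increasing in every $z_i$, and vanish if some
$z_i=+\infty$. The function $\psi_K$ is continuous on the compact set
$[-z_*,\infty]\times[-\infty,\infty]^K$. Bounding $Z$ between its values on a finite grid
makes the convergence uniform.

\medskip\noindent\emph{Proof of (ii).}
A particle counted in $Z'_K$ satisfies $\Sigma_i>u'i-z_*$ for some $i>K$. The tilted
shifts are bounded, and their mean $x/a$ tends to $u<u'$. By Hoeffding's
inequality, this event has tilted probability at most $Ce^{-ci}$.

For $i\le a/2$, apply \eqref{local} to the first $a-i$ steps. The mean number of
particles at or above $x-z_*$ with $\Sigma_i>u'i-z_*$ is then at most
\[
C\,a^{-1/2}\,e^{a\kappa(r)-rx}\,e^{-ci}.
\]
For $i>a/2$ the same bound holds without the factor $a^{-1/2}$, and this factor is
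recovered by decreasing $c$. Summing over $i>K$ and using the lower bound in
\eqref{local} proves (ii).

\end{document}
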